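\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{(Co)homological descent for fibered derivators\\ without Cartesian projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[subsection]
\newtheorem{HAUPTSATZ}[SATZ]{Main Theorem}
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.0em}
  {\thmnumber{#2}#1{\thmnote{ \normalfont(#3)}}. }
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
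\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\cart}{cart}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\maketitle

\section*{Abstract}

H\"ormann's Main Theorem of (co)homological descent says that the weak and the strong $\DD$-equivalences of a (co)local fibered derivator satisfy the axioms of a (co)localizer. This article gives a short proof, starting from the axioms. Cartesian projectors, and the localization theory needed to construct them, are replaced by one elementary lemma on triangulated categories. We also show that one of the axioms can fail for strong equivalences when some fibers are zero, and we determine exactly when it does.

\section*{Introduction}

\subsection*{Descent and localizers}

Suppose that a derived category of sheaves $\DD(S)$ is attached to each space $S$ of some site. A {\bf fibered derivator} in the sense of H\"ormann \cite{Hor15} extends this assignment to diagrams of spaces. Two questions can then be asked about a morphism of diagrams $w: D_1 \rightarrow D_2$, for instance about a hypercover:
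\begin{enumerate}
\item[Q1:] If $w$ lies over a space $S$, does it induce an isomorphism on homology with coefficients in every object of $\DD(S)$?
\item[Q2:] Is $w^*$ an equivalence on Cartesian objects, i.e.\@ on coherent descent data?
\end{enumerate}
If the answer is yes, $w$ is called a weak, resp.\@ a strong, $\DD$-equivalence. According to the Main Theorem \cite[2.5.4--2.5.5]{Hor15}, if $\DD$ is local then both classes obey four closure rules (L1--L4), modeled on Grothendieck's fundamental localizers. For Q2 the fibers are assumed to be stable and compactly generated. Descent along finite hypercovers is a formal consequence.

\subsection*{Descent without projectors}

Most of the work in \cite{Hor15} goes into (L3) for strong equivalences, which says that Q2 can be decided locally over a third diagram. There an inverse of $w^*$ is written down, namely $w_!$ followed by a Cartesian projector. These projectors have to be constructed by means of the localization theory of well-generated triangulated categories, with different arguments in the left and the right case \cite[\S 3.3]{Hor15}. Then they have to be commuted with restriction to covers and to fibers \cite[2.5.10--2.5.13]{Hor15}.

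We do not construct an inverse. Restriction to a local piece has a right adjoint, and this adjoint commutes with $w^*$. Hence $w^*$ behaves like an equivalence on all objects induced from local pieces. Every object is built from these by cones and products, which $w^*$ preserves. This is the content of Lemma~\ref{LEMMACOMP}, whose proof uses only the axioms of a triangulated category. The generation hypothesis enters once, to produce an adjoint by Brown representability. Axiom (L4) is read off from Kan's formula, for Q1 and Q2 together, so that no theory of localizers is needed either.

As a result the cohomological theorem becomes a special case of the homological one. The latter is obtained for all diagrams, without the restriction to diagrams of universally $\DD$-local morphisms, and for perfectly generated fibers. This includes the well-generated fibers for which strong descent is applied in \cite{Hor21}. (That article also considers a variant of (L4), and weak descent for one-sided fibered derivators. We keep the original setting.)

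Several ingredients are taken from earlier work. From \cite{Hor15} come the base change argument and its use for Q1, the division of (L3) into two cases, the passage to $I \times_{/E} E$, and the observation that restriction to a cover has a right adjoint preserving Cartesian objects. All of this is proved below; no result of \cite{Hor15} is used. The treatment of (L4) follows the pattern of Cisinski's formal Theorem~A \cite[\S 1]{Cis09}, cf.\@ also \cite[Proposition 2.2]{Hor16}. Lemma~\ref{LEMMACOMP} combines two standard devices, Adams towers and their homotopy limits \cite{BN93, Chr98} and infinite d\'evissage \cite{Kel94}. For $\infty$-categories one would deduce it from the Barr--Beck theorem \cite[\S 4.7.3]{Lur17}. What is new is its use in place of the projectors.

\subsection*{A correction}

In one degenerate situation the statement about strong equivalences in \cite{Hor15} is false. The proof of (L4) given there treats certain categories as contractible, although the hypothesis allows them to be empty if a fiber of $\DD$ is zero. We prove that (L1--L3) always hold, and that (L4) holds {\em if and only if} $\DD(S)=0$ implies $\DD(T)=0$ for all $T \rightarrow S$. This is automatic if the fiber vanishes only over the empty space, but it does not follow from the hypotheses of \cite{Hor15}. For non-empty comma categories, the only case used for hypercovers, (L4) holds unconditionally.

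\subsection*{Overview}

Section~\ref{SECTFIB} recalls the definitions and proves the base change formula. The Main Theorem is stated and proved in section~\ref{SECTDESC}. Section~\ref{SECTREP}, which depends only on section~\ref{SECTFIB}, supplies the adjoint functor mentioned above. The counterexample is given in section~\ref{SECTEX}.

\section*{Notation}

The final category is written $\cdot$ and the category $0 \rightarrow 1$ is written $\Delta_1$. For functors $\alpha: I \rightarrow J$ and $\beta: K \rightarrow J$, the comma category $I \times_{/J} K$ has objects $(i,k,\alpha(i) \rightarrow \beta(k))$. We abbreviate $I/j := I \times_{/J} j$ and $j/I := j \times_{/J} I$. Products and coproducts are indexed by sets. A {\bf colocalizing} subcategory is a strictly full triangulated subcategory closed under products. Numbers in \cite{Hor15} refer to the arXiv version dated October 20, 2015.

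\section{Fibered derivators}\label{SECTFIB}

\subsection{The axioms and the associated pseudo-functor}

\begin{PAR}
We fix a {\bf diagram category} $\Dia$, that is, a full sub-2-category of $\Cat$ which contains $\emptyset$, $\cdot$ and $\Delta_1$ and is closed under finite coproducts, fiber products and comma categories\footnote{Axiom (Dia3) of \cite{Hor15} names only $I/j$ and $j/I$. General comma categories are, however, formed within $\Dia$ both in \cite[1.6.5]{Hor15} and in the proof of the Main Theorem there, and the requirement is made explicit in \cite[\S 2]{Hor17}. We need it only for the category $I \times_{/E} E$ in the last step of the proof.}. A {\bf pre-derivator} is a strict 2-functor from $\Dia$ to categories which reverses 1-morphisms. For ordinary derivators we refer to \cite{Gro13}.
\end{PAR}

\begin{DEF}
A {\bf fibered derivator} is a strict morphism of pre-derivators $\DD \rightarrow \SSS$ with the following properties.
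\begin{itemize}
\item[(Der1)] $\DD$ and $\SSS$ turn finite coproducts into products, up to equivalence.
\item[(Der2)] A morphism in $\DD(I)$ or $\SSS(I)$ is invertible if it is so at each $i \in I$.
\item[(FDer0)] Each $\DD(I) \rightarrow \SSS(I)$ is a bifibration, and the functors $\alpha^*$ preserve Cartesian and coCartesian morphisms. The push-forward along $f$ is denoted by $f_\bullet$ and its right adjoint, the pull-back, by $f^\bullet$.
\item[(FDer3)] For $\alpha: I \rightarrow J$ and $F \in \SSS(J)$ the functor $\alpha^*: \DD(J)_F \rightarrow \DD(I)_{\alpha^*F}$ has a left adjoint $\alpha_!$ and a right adjoint $\alpha_*$.
\item[(FDer4)] These adjoints satisfy Kan's formulas, spelled out in \ref{PARKAN}.
\end{itemize}
It is {\bf infinite} if $\Dia$ is closed under all coproducts and (Der1) holds for them. The {\bf fiber} over $F \in \SSS(I)$ is $\DD_F: K \mapsto \DD(K \times I)_{\pr_2^*F}$. We speak of {\bf stable fibers} if all $\DD_F$ are strong stable derivators.
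\end{DEF}

From now on $\DD \rightarrow \SSS$ denotes a fibered derivator.

\begin{PAR}
The 2-category $\Dia(\SSS)$ has as objects the pairs $D=(I,F)$ with $I \in \Dia$ and $F \in \SSS(I)$. A morphism $w=(\alpha,f): (I,F) \rightarrow (J,G)$ consists of $\alpha: I \rightarrow J$ and $f: F \rightarrow \alpha^*G$. It is of {\bf fixed shape} if $\alpha=\id$ and of {\bf diagram type} if $f=\id$. A 2-morphism $(\alpha,f) \Rightarrow (\beta,g)$ is a transformation $\mu: \alpha \Rightarrow \beta$ with $\SSS(\mu) \circ f = g$. For $S \in \SSS(\cdot)$ we write $(K,S)$ for the constant diagram, and just $S$ for $(\cdot,S)$.

Put $\DD(D):=\DD(I)_F$ and $w^*:=f^\bullet \alpha^*$. This is a pseudo-functor by (FDer0), and a 2-morphism $v \Rightarrow w$ induces $v^* \rightarrow w^*$. The functor $w^*$ has the left adjoint $w_!:=\alpha_! f_\bullet$. If $w$ is of diagram type it also has the right adjoint $w_*:=\alpha_*$. For $X \in \DD(D)$ we put $X_i:=i^*X$. A morphism $g: i \rightarrow j$ induces $X(g): X_i \rightarrow X_j$ over $F(g): F(i) \rightarrow F(j)$.
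\end{PAR}

\begin{PAR}\label{PAREXACT}
A square in $\Dia(\SSS)$
\begin{equation}\label{eqsquare}
\vcenter{\xymatrix{ D_1' \ar[r]^{u_1} \ar[d]_{w'} & D_1 \ar[d]^{w} \\ D_2' \ar[r]_{u_2} & D_2 }}
\qquad \text{with a 2-morphism } w u_1 \Rightarrow u_2 w'
\end{equation}
yields $u_1^* w^* \rightarrow w'^* u_2^*$, and hence by adjunction an {\bf exchange morphism} $w'_! u_1^* \rightarrow u_2^* w_!$. We call the square {\bf exact} if the latter is invertible. If the $u_k^*$ have right adjoints $u_{k*}$, it is equivalent to say that the conjugate exchange morphism $w^* u_{2*} \rightarrow u_{1*} w'^*$ is invertible. As for any adjunctions, exchange morphisms are compatible with the pasting of squares.
\end{PAR}

\begin{PAR}[Kan's formulas]\label{PARKAN}
Let $w=(\alpha,f): D=(I,F) \rightarrow (E,G)$ and $e \in E$. Let $D/e$ be the category $I/e$ equipped with the restriction of $F$. There are evident morphisms $\iota: D/e \rightarrow D$ and $\pi: D/e \rightarrow G(e)$, and a 2-morphism $w\iota \Rightarrow e\pi$. This square is exact:
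\begin{equation}\label{eqkanleft}
\pi_!\, \iota^* \iso e^* w_!.
\end{equation}
For $f=\id$ this is the left half of (FDer4). The general case follows because $f_\bullet$ commutes with restriction to $I/e$.

Now let $w$ be of diagram type. There are morphisms $\iota: (e/I,G(e)) \rightarrow D$ and $\pi: (e/I,G(e)) \rightarrow G(e)$, and a 2-morphism $e\pi \Rightarrow w\iota$. The right half of (FDer4) states that the exchange morphism is invertible:
\begin{equation}\label{eqkanright}
e^* w_* \iso \pi_*\, \iota^*.
\end{equation}
If a functor $s: K \rightarrow e/I$ has a right adjoint $t$, then $s^*$ is right adjoint to $t^*$ by 2-functoriality. So $s^* \cong t_*$, and restriction along $s$ does not change homotopy limits. In that case (\ref{eqkanright}) becomes
\begin{equation}\label{eqkanshort}
e^* w_* \iso \holim_K s^* \iota^*.
\end{equation}
\end{PAR}

\subsection{Cartesian objects}

\begin{PAR}\label{PARCART}
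An object $X \in \DD(D)$ is {\bf Cartesian} if all $X(g)$ are Cartesian, i.e.\@ if all the morphisms $X_i \rightarrow F(g)^\bullet X_j$ are invertible. These objects form a full subcategory $\DD(D)^{\cart}$. Recall the cancellation rule: if $b$ is a Cartesian morphism, then $a$ is Cartesian if and only if $ba$ is. It shows that every $w^*$ preserves Cartesian objects. By (Der2), the transformation $v^* \rightarrow w^*$ induced by a 2-morphism is invertible on Cartesian objects.

Consequently, if $r: D' \rightarrow D$ has a section $s$, and if $sr$ is connected to $\id_{D'}$ by a 2-morphism, then $r^*$ and $s^*$ are mutually inverse equivalences on Cartesian objects. This applies to the projection $(I,F) \rightarrow F(e)$ if $e$ is a final object of $I$.
\end{PAR}

\begin{LEMMA}\label{LEMMATRIANG}
Let $\DD \rightarrow \SSS$ be infinite with stable fibers. Then $\DD(D)$ is triangulated with products and coproducts, each $w^*$ is exact and preserves products, and $\DD(D)^{\cart}$ is colocalizing.
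\end{LEMMA}
\begin{proof}
The values of a strong stable derivator are triangulated, and a morphism of such derivators which commutes with homotopy limits induces exact functors \cite[\S 4.2]{Gro13}. Products and coproducts are given by homotopy limits and colimits over discrete categories.

The functors $(K \times w)^*$ form a morphism between fibers, and we check that it commutes with $\holim_K$. For $f^\bullet$ this holds because the left adjoint $f_\bullet$ commutes with restriction along $K \times I \rightarrow I$. For $\alpha^*$ it suffices by (Der2) to treat the evaluations $i^*$. For these it is formula (\ref{eqkanshort}), applied to $K \times I \rightarrow I$ and to the inclusion $s: K \times \{\id_i\} \rightarrow K \times (i/I)$.

Finally, $\DD(D)^{\cart}$ consists of the objects on which the transformations $i^* \rightarrow F(g)^\bullet j^*$ are invertible. Their sources and targets are exact and preserve products, and they commute with the shift because they are defined on the whole fiber $\DD_F$.
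\end{proof}

\subsection{Local fibered derivators and base change}

Let $\SSS$ be a strong right derivator with a {\bf Grothendieck pre-topology}, i.e.\@ with a pre-topology on $\SSS(\cdot)$ in whose axioms fiber products are understood as homotopy fiber products.

\begin{DEF}[left]
A morphism $u: U \rightarrow S$ in $\SSS(\cdot)$ is {\bf $\DD$-local} if
\begin{itemize}
\item[(Dloc1)] every homotopy Cartesian square (\ref{eqsquare}) in $\SSS(\cdot)$ with $u_2=u$ is exact, and
\item[(Dloc2)] $u^\bullet: \DD_S \rightarrow \DD_U$ commutes with homotopy colimits.
\end{itemize}
It is {\bf universally $\DD$-local} if all its homotopy pull-backs are $\DD$-local. We call $\DD \rightarrow \SSS$ {\bf local} if, for every cover $\{u_a: U_a \rightarrow S\}$, the $u_a$ are $\DD$-local and the $u_a^\bullet$ are jointly conservative.
\end{DEF}

\begin{PAR}
Let $U \rightarrow S$ be a morphism in $\SSS(\cdot)$. A diagram $D=(I,F)$ over $S$ has a base change $D_U=(I,F_U)$, where $F_U = F \times_S U$, with a projection $u: D_U \rightarrow D$ of fixed shape. In particular $S_U=U$. A morphism $w=(\alpha,f): D_1 \rightarrow D_2$ over $S$ has a base change $w_U$ with $u_2 w_U = w u_1$. These are ordinary fiber products if $\SSS$ is represented by a category, and in general they are homotopy fiber products, formed coherently in $\SSS$. All we use about them is that, by the pasting law, the squares
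\begin{equation}\label{eqpb}
\vcenter{\xymatrix{ F_{1,U}(i) \ar[r] \ar[d] & F_1(i) \ar[d]^{f_i} \\ F_{2,U}(\alpha(i)) \ar[r] & F_2(\alpha(i)) }}
\qquad\qquad
\vcenter{\xymatrix{ F_U(i) \ar[r] \ar[d] & F(i) \ar[d]^{F(g)} \\ F_U(j) \ar[r] & F(j) }}
\end{equation}
are homotopy Cartesian. If $\{U_a \rightarrow S\}$ is a cover, then so is $\{F_{U_a}(i) \rightarrow F(i)\}$ for each $i$.
\end{PAR}

\begin{LEMMA}[left]\label{LEMMABC}
Let $\DD \rightarrow \SSS$ be local, let $U \rightarrow S$ belong to a cover, and let $w: D_1 \rightarrow D_2$ be a morphism over $S$. Then the square (\ref{eqsquare}) with $w'=w_U$ is exact.
\end{LEMMA}
\begin{proof}
By (Der2) we may test the exchange morphism at an object $j \in I_2$. The two pastings
\[
\vcenter{\xymatrix@C=1.3pc{ D_{1,U}/j \ar[r] \ar[d] & D_{1,U} \ar[r] \ar[d] & D_1 \ar[d] \\ F_{2,U}(j) \ar[r] & D_{2,U} \ar[r] & D_2 }}
\qquad
\vcenter{\xymatrix@C=1.3pc{ D_{1,U}/j \ar[r] \ar[d] \ar@{}[dr]|{(*)} & D_1/j \ar[r] \ar[d] & D_1 \ar[d] \\ F_{2,U}(j) \ar[r] & F_2(j) \ar[r] & D_2 }}
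\]
coincide, and the first and the last of the four squares are exact by (\ref{eqkanleft}). It therefore suffices to show that $(*)$ is exact. Cut it in two along the morphism of constant diagrams $(I_1/j, F_{2,U}(j)) \rightarrow (I_1/j, F_2(j))$. The lower half is exact by (Dloc2). The upper half consists of morphisms of fixed shape, so by (FDer0) and (Der2) its exactness can be tested at each object $(i,\alpha(i) \rightarrow j)$ of $I_1/j$. There it is a pasting of two squares of the form (\ref{eqpb}), which are exact by (Dloc1).
\end{proof}

\section{(Co)homological descent}\label{SECTDESC}

\subsection{Localizers}

\begin{DEF}[left]
A class $\cW$ of morphisms in $\Dia(\SSS)$ is an {\bf absolute localizer} if the following holds.
\begin{itemize}
\item[(L1)] $\cW$ contains the identities and satisfies 2-out-of-3. If $rs=\id$ and $sr \in \cW$, then $r \in \cW$.
\item[(L2)] If $I$ has a final object $e$, then $(I,F) \rightarrow F(e)$ is in $\cW$.
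\item[(L3)] Let $w: D_1 \rightarrow D_2$ be a morphism over $D_3=(E,G)$, and let a cover $\{U_{e,a} \rightarrow G(e)\}_a$ be given for each $e \in E$. If all base changes\footnote{These are denoted by $w \times_{/D_3} (e,U_{e,a})$ in \cite{Hor15}.} $(w/e)_{U_{e,a}}$ of the morphisms $w/e: D_1/e \rightarrow D_2/e$ are in $\cW$, then so is $w$.
\item[(L4)] Let $w: (I,\alpha^*G) \rightarrow (E,G)$ be of diagram type. If the projections $\pi: (e/I,G(e)) \rightarrow G(e)$ are in $\cW$ for all $e \in E$, then so is $w$.
\end{itemize}
A {\bf system of relative localizers} consists of classes $\cW_S$ of morphisms over $S$, one for each $S \in \SSS(\cdot)$, such that
\begin{itemize}
\item[(L0)] composition with any $S \rightarrow S'$ maps $\cW_S$ to $\cW_{S'}$,
\end{itemize}
and such that (L1--L4) hold in the following form. Each $\cW_S$ satisfies (L1). The morphism in (L2) lies in $\cW_{F(e)}$. In (L3) and (L4) all data lie over some $S$, the hypotheses refer to $\cW_{U_{e,a}}$, resp.\@ $\cW_{G(e)}$, and the conclusion refers to $\cW_S$.
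\end{DEF}

\begin{PAR}
Let $\Dia'(\SSS)$ be the full subcategory of those $(I,F)$ for which all $F(g)$ are universally $\DD$-local. A localizer in $\Dia'(\SSS)$ is defined by the same axioms, with all diagrams taken from $\Dia'(\SSS)$.
\end{PAR}

\begin{PAR}[right]\label{PARDUAL}
Put $\DD^{\op}(I):=\DD(I^{\op})^{\op}$. Then $\DD^{\op} \rightarrow \SSS^{\op}$ is a fibered derivator, defined on the opposites of the categories in $\Dia$. It is infinite, resp.\@ has stable fibers, if this holds for $\DD \rightarrow \SSS$. Each ``left'' notion for $\DD^{\op} \rightarrow \SSS^{\op}$ defines a ``right'' notion for $\DD \rightarrow \SSS$. In this way one obtains pre-cotopologies, colocal fibered derivators, the category $\Dia^{\op}(\SSS)$, colocalizers, and the right version of the next definition, which concerns coCartesian objects.
\end{PAR}

\subsection{Weak and strong $\DD$-equivalences}

\begin{DEF}[left]
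A morphism $w: D_1 \rightarrow D_2$ over $S$, with structural morphisms $p_k: D_k \rightarrow S$, is a {\bf weak $\DD$-equivalence} relative to $S$ if the counit of $w$ induces an isomorphism $p_{1!} p_1^* \rightarrow p_{2!} p_2^*$. A morphism $w: D_1 \rightarrow D_2$ is a {\bf strong $\DD$-equivalence} if $w^*: \DD(D_2)^{\cart} \rightarrow \DD(D_1)^{\cart}$ is an equivalence.
\end{DEF}

\begin{PAR}\label{PARYONEDA}
By adjunction and Yoneda's lemma, $w$ is a weak $\DD$-equivalence if and only if $w^*$ is fully faithful on the objects $p_2^*A$ with $A \in \DD(S)$. These objects are Cartesian. In particular, a strong $\DD$-equivalence over $S$ is a weak one.
\end{PAR}

\begin{HAUPTSATZ}[left]\label{MAINLEFT}
Let $\SSS$ be a strong right derivator with a Grothendieck pre-topology, and let $\DD \rightarrow \SSS$ be a local fibered derivator.
\begin{enumerate}
\item The weak $\DD$-equivalences form a system of relative localizers.
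\item Let $\DD \rightarrow \SSS$ be infinite with stable, perfectly generated fibers (cf.\@ \ref{DEFPERF}), for instance compactly generated ones. Then the strong $\DD$-equivalences satisfy (L1--L3), and they satisfy (L4) whenever none of the categories $e/I$ is empty. They form an absolute localizer in $\Dia(\SSS)$, resp.\@ in $\Dia'(\SSS)$, if and only if
\begin{equation}\tag{V}
\DD(S)=0 \quad \Rightarrow \quad \DD(T)=0
\end{equation}
holds for every morphism, resp.\@ for every universally $\DD$-local morphism, $T \rightarrow S$ in $\SSS(\cdot)$.
\end{enumerate}
\end{HAUPTSATZ}

\begin{HAUPTSATZ}[right]\label{MAINRIGHT}
Let $\SSS$ be a strong left derivator with a Grothendieck pre-cotopology, and let $\DD \rightarrow \SSS$ be a colocal fibered derivator.
\begin{enumerate}
\item The weak $\DD$-equivalences in $\Dia^{\op}(\SSS)$ form a system of relative colocalizers.
\item Let $\DD \rightarrow \SSS$ be infinite with stable, compactly generated fibers. Then the strong $\DD$-equivalences in $\Dia^{\op}(\SSS)$ satisfy the duals of (L1--L3), and the dual of (L4) for non-empty comma categories. They form an absolute colocalizer if and only if (V) holds for every morphism $S \rightarrow T$ in $\SSS(\cdot)$.
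\end{enumerate}
\end{HAUPTSATZ}

The opposite of a compactly generated triangulated category is perfectly generated (\ref{PAROPP}). Hence \ref{MAINRIGHT} is obtained by applying \ref{MAINLEFT} to $\DD^{\op} \rightarrow \SSS^{\op}$. The proof of \ref{MAINLEFT} rests on two lemmas, one for (L3) and one for (L4).

\begin{LEMMA}\label{LEMMACOMP}
Let $W: \cA_2 \rightarrow \cA_1$ be an exact, product preserving functor between triangulated categories with products. Consider a set of squares of additive functors, commuting up to given isomorphisms,
\[ \xymatrix{ \cA_2 \ar[r]^-{L_{2,a}} \ar[d]_{W} & \cB_{2,a} \ar[d]^{W_a} \\ \cA_1 \ar[r]_-{L_{1,a}} & \cB_{1,a} } \]
with the following properties:
\begin{itemize}
\item[(a)] For $k=1,2$ the functors $L_{k,a}$ preserve products, are jointly conservative, and have right adjoints $R_{k,a}$.
\item[(b)] The exchange morphisms $W R_{2,a} \rightarrow R_{1,a} W_a$ are invertible.
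\end{itemize}
If all $W_a$ are equivalences, then so is $W$.
\end{LEMMA}
\begin{proof}
{\em Claim:} A colocalizing subcategory $\cC \subset \cA_k$ which contains the images of all $R_{k,a}$ is equal to $\cA_k$.

{\em Proof of the claim:} We omit the index $k$. Call a morphism a $\cC$-isomorphism if its cone lies in $\cC$. These morphisms satisfy 2-out-of-3 by the octahedral axiom. They are closed under products, because products of distinguished triangles are distinguished.

Given $X=X_0 \in \cA$, choose inductively distinguished triangles
\[ X_{n+1} \stackrel{t_n}{\longrightarrow} X_n \longrightarrow \prod\nolimits_a R_a L_a X_n \longrightarrow X_{n+1}[1] \]
in which the second morphism is given by the units. Each $t_n$ is a $\cC$-isomorphism. Moreover $L_a t_n=0$, because its adjoint $X_{n+1} \rightarrow R_a L_a X_n$ is zero. Consider the commutative square
\[ \xymatrix{ \prod_n X_n \ar[r]^{1-\tau} \ar[d]_c & \prod_n X_n \ar[d]^c \\ \prod_n X \ar[r]_{1-\sigma} & \prod_n X } \]
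where $\tau$, $\sigma$ and $c$ have the $n$-th components $t_n \pr_{n+1}$, $\pr_{n+1}$ and $t_0 \cdots t_{n-1} \pr_n$, respectively. Since $L_a$ preserves products we have $L_a \tau=0$ for all $a$, and so $1-\tau$ is invertible. As $c$ is a $\cC$-isomorphism, so is $1-\sigma$. But $1-\sigma$ is a split epimorphism, with section $(y_n)_n \mapsto (-\sum_{m<n} y_m)_n$, and its kernel is the diagonal $X$. Hence $X \in \cC$, and the claim is proven.

Now let $\cC \subset \cA_2$ consist of those $Y$ for which $\Hom(X,Y) \rightarrow \Hom(WX,WY)$ is bijective for all $X$. It is colocalizing by the five lemma and because $W$ preserves products. For $Y=R_{2,a}B$ the adjunctions and (b) identify this map with the bijection
\[ W_a: \Hom(L_{2,a}X,B) \rightarrow \Hom(W_a L_{2,a}X, W_aB). \]
By the claim, $W$ is fully faithful. Its essential image is therefore colocalizing. It contains the images of the $R_{1,a}$, by (b) and because the $W_a$ are essentially surjective. By the claim again, it is all of $\cA_1$.
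\end{proof}

\begin{LEMMA}[left]\label{LEMMAL4}
Let $w: (I,\alpha^*G) \rightarrow (E,G)$ be of diagram type, and consider the projections $\pi: (e/I,G(e)) \rightarrow G(e)$ for $e \in E$.
\begin{enumerate}
\item If all $\pi^*$ are fully faithful, then $w^*$ is fully faithful on Cartesian objects.
\item Let all $\pi$ be strong $\DD$-equivalences. Assume that $\DD(G(e'))$ is equivalent to the final category whenever there is a morphism $e' \rightarrow e$ with $e/I$ empty. Then $w$ is a strong $\DD$-equivalence.
\end{enumerate}
\end{LEMMA}
\begin{proof}
We use the notation of (\ref{eqkanright}).

1. Let $X \in \DD(E,G)$ be Cartesian. The composition
\[ e^*X \longrightarrow e^* w_* w^* X \iso \pi_* \iota^* w^* X \]
is adjoint to $\pi^* e^* X \rightarrow \iota^* w^* X$, which is invertible by \ref{PARCART}. Since $\pi^*$ is fully faithful, the composition is invertible too. By (Der2) the unit $X \rightarrow w_* w^* X$ is an isomorphism.

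2. Let $Y \in \DD(I,\alpha^*G)$ be Cartesian and put $X:=w_*Y$. In view of 1.\@ it suffices to show that $X$ is Cartesian and that the counit $w^*X \rightarrow Y$ is invertible. The composition
\[ \pi^* e^* X \longrightarrow \iota^* w^* X \longrightarrow \iota^* Y \]
is adjoint to the isomorphism (\ref{eqkanright}). It is invertible, because the Cartesian object $\iota^*Y$ lies in the essential image of the fully faithful functor $\pi^*$. At an object $\nu: e \rightarrow \alpha(i)$ of $e/I$ this means that the composition
\[ X_e \stackrel{X(\nu)}{\longrightarrow} X_{\alpha(i)} \longrightarrow Y_i \]
is Cartesian. Taking $\nu=\id$ we see that the counit is invertible. It follows that $X(\nu)$ is Cartesian for every $\nu$.

Let $g: e' \rightarrow e$ be arbitrary. If there is some $\nu: e \rightarrow \alpha(i)$, then $X(\nu)$ and $X(\nu g)$ are Cartesian, and hence so is $X(g)$. Otherwise $X_{e'} \rightarrow G(g)^\bullet X_e$ is invertible, as is every morphism in $\DD(G(e'))$.
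\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MAINLEFT}, 1.]
(L0) follows from \ref{PARYONEDA}. (L1) holds because $\cW_S$ is the class of morphisms inverted by the functor $D \mapsto p_! p^*$. (L2) follows from \ref{PARCART} and \ref{PARYONEDA}, and (L4) from Lemma~\ref{LEMMAL4},~1.\@ and \ref{PARYONEDA}.

(L3): Let $q_k: D_k \rightarrow D_3$ and $p_k: D_k \rightarrow S$ be the given morphisms, and let $X=p_2^*A$ with $A \in \DD(S)$. It suffices to show that $q_{1!} w^* X \rightarrow q_{2!} X$ is invertible, for then we may apply $p_{3!}$. By (Der2) and locality this can be tested after pull-back along the morphisms $\epsilon: U \rightarrow G(e) \rightarrow D_3$, where $U=U_{e,a}$. The squares
\[ \xymatrix{ (D_k/e)_U \ar[r]^-{v_k} \ar[d]_{\pi_k} & D_k \ar[d]^{q_k} \\ U \ar[r]_{\epsilon} & D_3 } \]
are exact, being pasted from (\ref{eqkanleft}) and the square of Lemma~\ref{LEMMABC} for $D_k/e \rightarrow G(e)$. Their exchange morphisms identify the morphism to be tested with
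\[ \pi_{1!}\, (w/e)_U^*\, v_2^* X \longrightarrow \pi_{2!}\, v_2^* X. \]
This is invertible by hypothesis, since $v_2^*X \cong \pi_2^* (p_3 \epsilon)^* A$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MAINLEFT}, 2.]
(L1) holds because $D \mapsto \DD(D)^{\cart}$ is a pseudo-functor, and (L2) was seen in \ref{PARCART}.

(L4): If no $e/I$ is empty, Lemma~\ref{LEMMAL4},~2.\@ applies. If $e/I$ is empty, the hypothesis of (L4) at $e$ says precisely that $\DD(G(e))=0$. So the lemma also applies if (V) holds for the morphisms of $G$.

Conversely, assume (L4) and let $T \rightarrow S$ be a morphism with $\DD(S)=0$. Since $\SSS$ is strong, the morphism underlies some $G \in \SSS(\Delta_1)$, and $(\Delta_1,G)$ lies in $\Dia'(\SSS)$ if $T \rightarrow S$ is universally $\DD$-local. For the inclusion $w: (\{0\},T) \rightarrow (\Delta_1,G)$ the two comma categories are $\cdot$ and $\emptyset$, so the hypothesis of (L4) is satisfied. Hence $\DD(T) \cong \DD(\Delta_1,G)^{\cart} \cong \DD(S)=0$.

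(L3): We apply Lemma~\ref{LEMMACOMP} twice. Both times the assumptions about triangulations and products hold by Lemma~\ref{LEMMATRIANG}.

\medskip
{\em Step 1. Let $w: D_1 \rightarrow D_2$ be a morphism over $S$ and let $\{U_a \rightarrow S\}$ be a cover. If all $w_{U_a}$ are strong $\DD$-equivalences, then so is $w$.}

Take $W=w^*$ and $L_{k,a}=u_{k,a}^*: \DD(D_k)^{\cart} \rightarrow \DD(D_{k,U_a})^{\cart}$. The $L_{k,a}$ are jointly conservative by (Der2) and locality. Fix $U=U_a$. For every $D=(I,F)$ over $S$, the functor $u^*: \DD(D) \rightarrow \DD(D_U)$ has a right adjoint $u_*$ by Lemma~\ref{LEMMAADJ}. By Lemma~\ref{LEMMABC} and \ref{PAREXACT}, these adjoints commute with pull-back along {\em every} morphism of diagrams over $S$. This gives (a) and (b), once we know that $u_*$ preserves Cartesian objects.

To see this, let $g: i \rightarrow j$ be a morphism in $I$, and consider the morphisms
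\[ D \stackrel{g}{\longleftarrow} (\Delta_1,g^*F) \stackrel{r}{\longrightarrow} F(j) \]
over $S$. If $Y \in \DD(D_U)$ is Cartesian, then $g_U^*Y \cong r_U^* Y_j$ by \ref{PARCART}. Therefore
\[ g^* u_* Y \cong u_*\, g_U^* Y \cong u_*\, r_U^* Y_j \cong r^* u_* Y_j. \]
The last object is Cartesian, being pulled back from a single point. Hence $(u_*Y)(g)$ is Cartesian.

\medskip
{\em Step 2. Let $w: D_1 \rightarrow D_2$ be a morphism over $(E,G)$. If all $w/e$ are strong $\DD$-equivalences, then so is $w$.}

For a diagram $D=(I,F)$ with a functor $q: I \rightarrow E$, let $\widetilde{D}$ be the category $I \times_{/E} E$ of pairs $(i,\nu: q(i) \rightarrow e)$, equipped with the restriction of $F$. The projection $r: \widetilde{D} \rightarrow D$ has the section $s: i \mapsto (i,\id_{q(i)})$, and there is a 2-morphism $sr \Rightarrow \id$. By \ref{PARCART} it thus suffices to show that the induced morphism $\widetilde{w}: \widetilde{D}_1 \rightarrow \widetilde{D}_2$ is a strong $\DD$-equivalence.

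Let $\kappa_e: D/e \rightarrow \widetilde{D}$ be the inclusion of the fiber over $e$. Composition with $\lambda: e' \rightarrow e$ defines a morphism $\lambda: D/e' \rightarrow D/e$ and a 2-morphism $\kappa_{e'} \Rightarrow \kappa_e \lambda$. All these morphisms are of diagram type. For $Y \in \DD(D/e)$, the compositions $\kappa_{e'}^* \kappa_{e*} Y \rightarrow \lambda^* \kappa_e^* \kappa_{e*} Y \rightarrow \lambda^* Y$ define an isomorphism
\begin{equation}\label{eqprod}
\kappa_{e'}^*\, \kappa_{e*} Y \iso \prod_{\lambda: e' \rightarrow e} \lambda^* Y.
\end{equation}
Indeed, let $x=(i,\nu)$ be an object of $I/e'$. The comma category $x/(I/e)$, formed over $I \times_{/E} E$, has one component for each $\lambda$, and this component has the initial object $(\id_i,\lambda): x \rightarrow (i,\lambda\nu)$. So the inclusion of the discrete category of these objects has a right adjoint, and the value of (\ref{eqprod}) at $x$ is the isomorphism (\ref{eqkanshort}).

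Let $\cA_k \subset \DD(\widetilde{D}_k)$ be the colocalizing subcategory of those $X$ for which all $\kappa_e^*X$ are Cartesian. Take $W=\widetilde{w}^*$ and $L_{k,e}=\kappa_e^*: \cA_k \rightarrow \DD(D_k/e)^{\cart}$. The $L_{k,e}$ are jointly conservative by (Der2). By (\ref{eqprod}) the functor $\kappa_{e*}$ maps Cartesian objects into $\cA_k$, which gives (a). Under (\ref{eqprod}), the restriction along $\kappa_{e'}$ of the exchange morphism $\widetilde{w}^* \kappa_{e*} Y \rightarrow \kappa_{e*} (w/e)^* Y$ becomes the canonical morphism
\[ (w/e')^* \prod\nolimits_\lambda \lambda^* Y \longrightarrow \prod\nolimits_\lambda (w/e')^* \lambda^* Y \cong \prod\nolimits_\lambda \lambda^* (w/e)^* Y. \]
It is invertible, which gives (b). Hence $\widetilde{w}^*: \cA_2 \rightarrow \cA_1$ is an equivalence.

Since $\cA_k$ contains the Cartesian objects, it remains to see that $X \in \cA_2$ is Cartesian if $\widetilde{w}^*X$ is. For $\lambda: e' \rightarrow e$, the morphism $\kappa_{e'}^* X \rightarrow \lambda^* \kappa_e^* X$ lies in $\DD(D_2/e')^{\cart}$. The equivalence $(w/e')^*$ takes it to the corresponding morphism for $\widetilde{w}^*X$, so it is invertible. Thus $X$ sends all morphisms $(\id_i,\lambda)$ to isomorphisms. Every morphism of $I_2 \times_{/E} E$ is such a morphism followed by one in a fiber. Hence $X$ is Cartesian.

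\medskip
In the situation of (L3), Step 1 shows that each $w/e$ is a strong $\DD$-equivalence, and Step 2 then shows that $w$ is one.
\end{proof}

\begin{BEM}
Perfect generation was used only for the existence of the functors $u_*$ in Step 1. It can be dropped whenever these adjoints are known to exist, for example if all covers consist of isomorphisms.
\end{BEM}

\section{Representability}\label{SECTREP}

\subsection{Perfectly generated fibers}

\begin{DEF}[cf.\@ \cite{Kra02}]\label{DEFPERF}
A triangulated category $\cT$ with coproducts is {\bf perfectly generated} if it has a set of objects $\cT_0$ with the following properties:
\begin{enumerate}
\item If $\Hom(T,X)=0$ for all $T \in \cT_0$, then $X=0$.
\item The class of morphisms $\varphi$ such that $\Hom(T,\varphi)$ is surjective for all $T \in \cT_0$ is closed under coproducts.
\end{enumerate}
It is {\bf compactly generated} if 1.\@ holds for a set $\cT_0$ of objects $T$ such that $\Hom(T,-)$ preserves coproducts; then 2.\@ is automatic. A fibered derivator has perfectly (resp.\@ compactly) generated fibers if all $\DD(S)$ with $S \in \SSS(\cdot)$ have this property.
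\end{DEF}

\begin{SATZ}[Brown representability]\label{SATZBROWN}
Let $\cT$ be perfectly generated. Every cohomological functor from $\cT^{\op}$ to abelian groups which turns coproducts in $\cT$ into products is representable. In particular, an exact functor from $\cT$ to a triangulated category has a right adjoint if it preserves coproducts.
\end{SATZ}
\begin{proof}
This is \cite[Theorem A]{Kra02}, cf.\@ also \cite[Theorem 5.1.1]{Kra10}.
\end{proof}

\begin{PAR}\label{PAROPP}
If $\cT$ is compactly generated, then $\cT^{\op}$ is perfectly generated \cite{Kra02}. We recall the reason. By \ref{SATZBROWN}, $\cT$ has products, and for $T \in \cT_0$ the functor $\Hom(\Hom(T,-),\mathbb{Q}/\mathbb{Z})$ is represented by an object $T^\vee$. The $T^\vee$ detect zero objects. Furthermore $\Hom(\varphi,T^\vee)$ is surjective if and only if $\Hom(T,\varphi)$ is injective, and this condition is stable under products.
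\end{PAR}

\begin{LEMMA}[left]\label{LEMMAADJ}
Let $\DD \rightarrow \SSS$ be local and infinite with stable, perfectly generated fibers. Let $D=(I,F)$ be a diagram over $S$, and let $U \rightarrow S$ belong to a cover. Then $u^*: \DD(D) \rightarrow \DD(D_U)$ has a right adjoint.
\end{LEMMA}
\begin{proof}
The evaluations $i^*$ are jointly conservative, and they preserve coproducts because they have right adjoints. Since $\Hom(i_!T,X) = \Hom(T,X_i)$, it follows that $\DD(D)$ is perfectly generated by the objects $i_!T$, where $i \in I$ and $T$ runs through perfect generators of $\DD(F(i))$. It also follows that $u^*$ preserves coproducts, because it does so point-wise by (Dloc2). As $u^*$ is exact by Lemma~\ref{LEMMATRIANG}, Theorem~\ref{SATZBROWN} applies.
\end{proof}

\section{A counterexample}\label{SECTEX}

\subsection{The fibered derivator of families}

We show that (V) does not follow from the other hypotheses of either Main Theorem, even if one restricts to $\Dia'(\SSS)$.

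\begin{PAR}
Let $\EE$ be an infinite, strong, stable derivator on $\Cat$ with $\EE(\cdot) \neq 0$. Let $\SSS$ be represented by the category of sets, and let the cocovers be the non-empty families of isomorphisms. For $F \in \SSS(I)$ let $\int F$ be the category of elements, and put $\DD(I)_F:=\EE(\int F)$.

Define $f^\bullet$ and $\alpha^*$ by restriction along the induced functors between categories of elements. Their adjoints are Kan extensions in $\EE$. Since $\int f$ is a discrete opfibration, $f_\bullet$ is given point-wise by the sum over the fibers of $f$. This gives (FDer0), and (FDer4) follows from Kan's formulas for $\EE$. So $\DD \rightarrow \SSS$ is an infinite colocal fibered derivator with stable fibers, and $\DD(S) \cong \EE(\cdot)^S$ for every set $S$.

The morphism $\emptyset \rightarrow \{*\}$ violates (V), since $\DD$ vanishes over $\emptyset$ but not over $\{*\}$. It is moreover universally $\DD$-colocal. Indeed, its push-outs are the inclusions $f: S \rightarrow S \sqcup \{*\}$, and for these $f_\bullet$ is extension by zero, which commutes with homotopy limits and with restriction along maps $S' \rightarrow S$.
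\end{PAR}

\begin{PAR}
Let $\EE_k$ be the derivator of complexes of vector spaces over a field $k$. Taking $\EE=\EE_k$, the fibers are compactly generated, and the strong $\DD$-equivalences do not form a colocalizer by Main Theorem~\ref{MAINRIGHT}.

Taking instead $\EE=\EE_k^{\op}$ and passing to $\DD^{\op} \rightarrow \SSS^{\op}$, we obtain a local fibered derivator whose fibers are again the compactly generated categories $\EE_k(\cdot)^S$. Here (V) fails for a universally local morphism, so the strong equivalences do not form a localizer in $\Dia'(\SSS^{\op})$.

In both cases the morphism contradicting (L4) is the inclusion of the vertex $\{*\}$ into the diagram $\emptyset \rightarrow \{*\}$.
\end{PAR}

\end{document}
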